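\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{assumptions}{Assumptions}
\numberwithin{equation}{section}

\def\bbR{\mathbb{R}}
\def\bbZ{\mathbb{Z}}
\def\bbN{\mathbb{N}}
\def\bbE{\mathbb{E}}
\def\bbP{\mathbb{P}}
\def\cH{\mathcal{H}}
\def\cL{\mathcal{L}}
\def\cX{\mathcal{X}}
\def\ii{\mathrm{i}}
\def\dd{\,\mathrm{d}}
\def\HS{\mathrm{HS}}
\def\tr{\mathrm{tr}}

\title{Localization of Graph-Laplacian Eigenvectors\\ in the Essential Spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

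\begin{abstract}
Unnormalized spectral clustering is based on the Laplacian $L_n$ of a similarity graph on $n$ random points.
Its eigenvectors are known to converge when the eigenvalue of $L_n/n$ stays outside the range of the degree function.
Almost all eigenvalues accumulate inside that range, where the eigenvectors have been described as approximations of Dirac functions.
We determine their limit.
For smooth positive definite kernels, near almost every value of the degree function, $L_n$ converges in the norm resolvent sense to an explicit random operator built on a Poisson process.
Consequently, a typical eigenvector is concentrated on a bounded number of vertices.
For the Gaussian kernel in dimension at least two it is nevertheless not a Dirac function: the limit has infinite support and a tail of exact order $1/r$.
We also show that localization requires neither randomness nor smoothness.
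In every graph with weights in $[0,1]$ and well spread degrees, most eigenvectors are concentrated on $O(\log n)$ vertices, and the logarithm is optimal.
\end{abstract}

\section{Introduction}\label{sec:Intro}

Spectral methods describe a data set through the eigenvectors of a matrix, and a basic question is what these eigenvectors look like when the data set is large.
Let $x_1,\dots,x_n$ be independent samples from a measure $\mu$ and let $w$ be a symmetric similarity function.
The unnormalized graph Laplacian is
\begin{equation}\label{eq:Ln}
L_n=D-W,\qquad W=(w(x_i,x_j))_{i,j=1}^n,\qquad D=\mathrm{diag}(d_1,\dots,d_n),\qquad d_i=\sum_{j=1}^n w(x_i,x_j).
\end{equation}
The continuum counterpart of $L_n/n$ is the operator
\begin{equation}\label{eq:U}
u\mapsto d\cdot u-\int w(\cdot,y)u(y)\dd\mu(y),\qquad d(x)=\int w(x,y)\dd\mu(y).
\end{equation}
For continuous $w$ on a compact space, its essential spectrum is the range of the degree function $d$ on the support of $\mu$.

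Von Luxburg, Belkin and Bousquet \cite{vLBB} proved that eigenvectors of $L_n/n$ converge to eigenfunctions of \eqref{eq:U} at simple eigenvalues outside this range.
They also showed that clustering can fail inside it.
Only a bounded number of eigenvalues stay a fixed distance away from the range, so their convergence theorem leaves out almost the whole eigenbasis.
The standard description of the remaining eigenvectors is that they approximate Dirac functions, being close to zero in all coordinates but one; see \cite[Section 8]{vLBB} and \cite[Section 8.5]{vL}.
It rests on numerical experiments and on the fact that sharply peaked functions are approximate eigenfunctions of \eqref{eq:U}.
To our knowledge it has been neither proved nor disproved, and no limit for these eigenvectors has been identified.

The question lies just beyond the reach of perturbation theory.
The $n$ degrees fill an interval of length of order $n$.
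Their spacing is therefore of order one, as is every entry of $W$, and the second order terms $\sum_j w(x_i,x_j)^2/|d_i-d_j|$ diverge with $n$.
Moreover, resampling a single point moves every degree by an amount comparable to the spacing.
The elementary identity
\begin{equation}\label{eq:trivial}
\sum_{k=1}^n\|(D-\lambda_k)v_k\|^2=\sum_{i,j=1}^n W_{ij}^2
\end{equation}
for the eigenpairs $(\lambda_k,v_k)$ only confines a typical eigenvector to about $\sqrt n$ vertices.

We settle the question in the bulk of the spectrum.
Theorem~\ref{thm:Limit} identifies the limit of the eigenvalues and eigenvectors near $nE$, for almost every value $E$ of $d$.
Corollary~\ref{cor:Dirac} then has two parts: a typical eigenvector is localized on a bounded number of vertices, but, for strictly positive definite kernels in dimension at least two, it stays away from every Dirac function.
Theorem~\ref{thm:Graphs} is deterministic.
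It replaces the scale $\sqrt n$ in \eqref{eq:trivial} by $\log n$ for every graph with well spread degrees, and shows that $\log n$ cannot be improved.

Section~\ref{sec:Back} collects the classical results that we use and discusses earlier work.
Section~\ref{sec:Main} contains the setting, the assumptions and the statements, and Section~\ref{sec:Proofs} contains the proofs.

\section{Background}\label{sec:Back}

\subsection{Convergence in Distribution}

We write $\Rightarrow$ for convergence in distribution.
Point processes $\Pi_n$ on a locally compact second countable space satisfy $\Pi_n\Rightarrow\Pi$ in the vague topology as soon as $\int f\dd\Pi_n\Rightarrow\int f\dd\Pi$ for all continuous compactly supported $f\geq0$, see \cite{Kallenberg}.
On a Polish space, convergence in distribution can be realised as almost sure convergence on a common probability space (Skorokhod's theorem).
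We will also need \cite[Theorem 3.2]{Billingsley}.

\begin{proposition}\label{prop:Approx}
Approximation.
Let $X_n,X_{n,r},X'_r,X$ be random elements of a Polish space with metric $\varrho$.
Suppose that $X_{n,r}\Rightarrow X_r'$ as $n\to\infty$ for each $r$, that $X_r'\Rightarrow X$ as $r\to\infty$, and that
$\lim_{r\to\infty}\limsup_{n\to\infty}\bbP(\varrho(X_n,X_{n,r})>\delta)=0$ for all $\delta>0$.
Then $X_n\Rightarrow X$.
\end{proposition}

\subsection{Classical Inequalities}

The trace and Hilbert--Schmidt norms are denoted by $\|\cdot\|_\tr$ and $\|\cdot\|_\HS$.
They are unitarily invariant, and $\|AB\|_\tr\le\|A\|_\HS\|B\|_\HS$.
We use three further facts.

\begin{enumerate}[label=(\roman*)]
\item Lidskii's inequality \cite[Chapter III]{Bhatia}.
The ordered eigenvalues of Hermitian matrices satisfy $\sum_k|\lambda_k(A)-\lambda_k(B)|\le\|A-B\|_\tr$.
\item Nagaev's inequality \cite{Nagaev}.
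If $Y_1,\dots,Y_p$ are iid with mean $\delta$ and variance $\varsigma^2>0$, then at every $y\in\bbR$ the distribution function of $\sum_j(Y_j-\delta)/(\varsigma\sqrt p)$ differs from the standard normal one by at most $C\,\bbE|Y_1-\delta|^3/(\varsigma^3\sqrt p\,(1+|y|^3))$, with $C$ universal.
\item Rudin--Shapiro signs \cite{Rudin}.
If $p$ is a power of two, there are $\epsilon_1,\dots,\epsilon_p\in\{\pm1\}$ such that $|\sum_l\epsilon_lz^l|\le\sqrt{2p}$ whenever $|z|=1$.
\end{enumerate}

\subsection{Related Works}

The closest rigorous work is that of Aizenman, Shamis and Warzel \cite{ASW} on the Anderson model on the complete graph.
Their matrix is a rank one perturbation of a diagonal matrix with independent entries.
In one regime they obtain the \v{S}eba process \cite{Seba} as the limit of the eigenvalues, with eigenvectors proportional to $1/(\tau-t)$ on a Poisson process.
From \cite{ASW,AW} we take the idea of identifying the contribution of distant poles by evaluating a Stieltjes transform far up the imaginary axis.
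In our problem the perturbation has infinite rank, and the diagonal depends on the whole sample, including the points that define the perturbation.

In network science, a correspondence between Laplacian eigenvalues and the degrees of the vertices that carry the eigenvectors was observed in \cite{MM}.
It was studied by formal perturbation theory in \cite{HN} and by the cavity method in \cite{dSTSM}.
Numerical results for random geometric graphs can be found in \cite{SD}.
Rigorous results concern different regimes: bulk universality for the Laplacian of the homogeneous Erd\H{o}s--R\'enyi graph \cite{HL}, semilocalization near the spectral edge for adjacency matrices of inhomogeneous graphs \cite{BK}, and diagonal matrices perturbed by independent noise \cite{BEM,vSW}.

The proof of Theorem~\ref{thm:Graphs} uses the rotations of Schrieffer and Wolff \cite{SW}, which also underlie the multiscale method of \cite{Imbrie}.
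As in the similarity renormalization of G{\l}azek and Wilson \cite{GW}, we remove the entries with the largest energy differences first.
A logarithmically divergent count of resonances is familiar from \cite{Levitov}.
Our addition is to estimate each remainder in trace norm and never feed it back into the iteration, which removes the need for a small parameter.

\section{Main Results}\label{sec:Main}

\subsection{Notation and Setting}

\subsubsection{Graph Setting}

A weighted graph is a symmetric matrix $W=(w_{ij})\in[0,1]^{n\times n}$; loops are allowed.
Its degrees are $d_i=\sum_jw_{ij}$, their increasing rearrangement is $d_{(1)}\le\dots\le d_{(n)}$, and its Laplacian is $D-W$.
We write $\lambda_1\le\dots\le\lambda_n$ for the eigenvalues and $v_1,\dots,v_n$ for any corresponding orthonormal eigenbasis, chosen measurably if $W$ is random.
For a vector $v$ and $R\in\bbN$, let
\[
\sigma_R(v)=\min_{|S|\le R}\Big(\sum_{i\notin S}|v(i)|^2\Big)^{1/2}.
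\]
This is a $1$-Lipschitz function of $v$, and a unit vector is close to a Dirac function exactly when $\sigma_1(v)$ is small.
We measure the clustering of the degrees by
\[
N(r)=\frac1n\#\{(i,j):|d_i-d_j|\le r\}.
\]

\subsubsection{The Limit Operator}

Under the assumptions below, $\mu$ has a density $\rho$ with compact support $\Omega$, and $w(x,y)=\langle\Phi(x),\Phi(y)\rangle$ for a map $\Phi$ into a real Hilbert space $\cH$.
We set
\[
\phi_h(x)=\langle\Phi(x),h\rangle,\qquad \Psi(x)h=\phi_h(x)\Phi(x),
\]
and extend both linearly to $h$ in the complexification of $\cH$.
Note that $d=\phi_{\bar h}$, where $\bar h=\int\Phi\dd\mu$.

We call $E\in\bbR$ \emph{regular} if $\nabla d\neq0$ on $\Omega\cap\{d=E\}$.
In this case let $\nu_E$ be the measure with density $\rho/|\nabla d|$ with respect to surface measure on this level set, and put
\[
M_E=\lim_{\delta\downarrow0}\int_{|d-E|>\delta}\frac{\Psi(x)}{d(x)-E}\dd\mu(x),\qquad \Gamma_E=\int\Psi\dd\nu_E.
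\]
These are self-adjoint trace class operators, by Lemma~\ref{lem:Level}.
We call a regular $E$ \emph{admissible} if $\nu_E\ne0$ and $1-M_E-\ii\pi\Gamma_E$ is invertible.

For admissible $E$, let $\Pi=\{(\tau_\alpha,y_\alpha)\}_{\alpha\in\bbZ}$ be a Poisson process on $\bbR\times\Omega$ with intensity $\mathrm{d}\tau\otimes\nu_E$, labelled so that $\dots<\tau_0<0<\tau_1<\cdots$.

\begin{definition}
For $v,f\in\ell^2(\bbZ)$ we write $\cL_Ev=f$ if there exists $h$ such that
\begin{equation}\label{eq:Def}
f_\alpha=\tau_\alpha v_\alpha-\phi_h(y_\alpha)\quad\text{for all }\alpha,\qquad (1-M_E)h=\lim_{r\to\infty}\sum_{|\tau_\alpha|\le r}v_\alpha\Phi(y_\alpha).
\end{equation}
\end{definition}

To compare $L_n$ with $\cL_E$, we relabel the vertices by consecutive integers in order of increasing degree, giving the labels $\alpha\le0$ to those of degree at most $nE$.
Vectors and matrices are then extended by zero to $\ell^2(\bbZ)$.

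\subsection{Assumptions}

\begin{assumptions}
The space, the measure and the data.
\begin{itemize}[leftmargin=3em]
\item[\textbf{S.1}] $\cX$ is a smooth $m$-dimensional Riemannian manifold without boundary, for instance $\bbR^m$.
\item[\textbf{M.1}] $\mu$ is a probability measure on $\cX$ with a Lipschitz density $\rho$ of compact support $\Omega$.
\item[\textbf{M.2}] $\nabla d\ne0$ holds $\mu$-almost everywhere.
\item[\textbf{D.1}] The points $x_1,\dots,x_n$ are independent with law $\mu$.
\end{itemize}
\end{assumptions}

\begin{assumptions}
The similarity function.
\begin{itemize}[leftmargin=3em]
\item[\textbf{W.1}] $w(x,y)=\langle\Phi(x),\Phi(y)\rangle\in[0,1]$, where $\Phi$ is a smooth map from $\cX$ to a real separable Hilbert space $\cH$.
\item[\textbf{W.2}] $w$ is strictly positive definite: the values of $\Phi$ at distinct points are linearly independent.
\end{itemize}
\end{assumptions}

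The Gaussian kernel $w(x,y)=\exp(-|x-y|^2/\varepsilon^2)$ on $\bbR^m$, with fixed $\varepsilon>0$, satisfies W.1 and W.2.
For this kernel M.2 is automatic, because $d$ is real analytic and not constant.

\subsection{Main Results}

\begin{theorem}\label{thm:Limit}
Limit inside the essential spectrum.
Assume S.1, M.1, M.2, D.1 and W.1.
Then $d(x)$ is admissible for $\mu$-almost every $x$.
For every admissible $E$, the matrices $L_n$ and the process $\Pi$ can be realised on one probability space so that, almost surely, the following hold.
\begin{enumerate}
\item $\cL_E$ is a self-adjoint operator with compact resolvent, and
\[
\big\|(L_n-nE-\ii)^{-1}-(\cL_E-\ii)^{-1}\big\|_\HS\to0.
\]
\item The measures $\sum_k\delta_{\lambda_k-nE}$ converge vaguely to the eigenvalue counting measure of $\cL_E$.
Every sequence of unit eigenvectors of $L_n$ with eigenvalues $nE+O(1)$ has a subsequence that converges in $\ell^2(\bbZ)$ to a unit eigenvector of $\cL_E$.
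\item If $m\ge2$ and W.2 holds, then for every eigenvector $v$ of $\cL_E$ the limit
\[
\lim_{r\to\infty}\,r\sum_{|\tau_\alpha|>r}|v_\alpha|^2
\]
exists and is finite and strictly positive.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:Dirac}
Localized, but not Dirac.
Assume S.1, M.1, M.2, D.1 and W.1.
\begin{enumerate}
\item For every $\delta>0$,
\[
\lim_{R\to\infty}\limsup_{n\to\infty}\frac1n\bbE\,\#\{k:\sigma_R(v_k)>\delta\}=0.
\]
\item If $m\geq2$ and W.2 holds, then for every $R\in\bbN$,
\[
\lim_{\delta\to0}\limsup_{n\to\infty}\frac1n\bbE\,\#\{k:\sigma_R(v_k)<\delta\}=0.
\]
\end{enumerate}
\end{corollary}

Taking $R=1$ in the second part, the proportion of eigenvectors that lie within $o(1)$ of a Dirac function tends to zero.
This applies to the Gaussian kernel and every compactly supported Lipschitz density on $\bbR^m$, $m\ge2$.

\begin{remark}
Form of the limit.
If $1-M_E$ is invertible, we can eliminate $h$ from \eqref{eq:Def}.
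Then $\cL_E$ acts as the infinite matrix with entries
\[
\tau_\alpha\delta_{\alpha\beta}-\langle\Phi(y_\alpha),(1-M_E)^{-1}\Phi(y_\beta)\rangle,
\]
the rows being summed symmetrically in $\tau_\beta$.
Thus the vertices of degree $nE+O(1)$ form a Poisson process, and all the other vertices survive only through a deterministic change of the kernel.
When $\cH=\bbR$ the eigenvalues form the \v{S}eba process of \cite{ASW}.
\end{remark}

Our second theorem makes no assumption on the origin of the graph.

\begin{theorem}\label{thm:Graphs}
Localization in arbitrary graphs.
There are universal constants $C$ and $q_0$ with the following properties.
\begin{enumerate}
\item If a weighted graph on $n\ge3$ vertices satisfies $N(r)\le qr$ for all $r\ge1$, then for all $R\in\bbN$,
\[
\frac1n\sum_{k=1}^n\sigma_R(v_k)^2\le Cq\sqrt{\frac{\log n}{R}},\qquad \frac1n\sum_{k=1}^n|\lambda_k-d_{(k)}|\le Cq\log n.
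\]
\item For every $n\in4\bbN$ there is a weighted graph on $n$ vertices, with $N(r)\le q_0r$ for all $r\ge1$, such that for every orthonormal eigenbasis and all $R\in\bbN$,
\[
\frac1n\sum_{k=1}^n\sigma_R(v_k)^2\ge1-C\sqrt{\frac{R}{\log n}}.
\]
\end{enumerate}
\end{theorem}

The first part rests on an estimate that is free of regularity assumptions, so it also reaches discontinuous kernels such as $w(x,y)=\mathbf 1_{|x-y|\le\varepsilon}$.

\begin{corollary}\label{cor:Rough}
Measurable kernels.
Let $\mu$ be a probability measure on any measurable space, let $w$ be symmetric and measurable with values in $[0,1]$, and assume D.1.
If the law of $d(x_1)$ has a square integrable density, then there is $C>0$ such that for all $n\geq3$ and $R\in\bbN$,
\[
\frac1n\,\bbE\sum_{k=1}^n\sigma_R(v_k)^2\le C\sqrt{\frac{(\log n)^3}{R}}.
\]
\end{corollary}

\begin{remark}
Scope.
The kernel is fixed as $n\to\infty$, as in \cite{vLBB}.
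We do not treat constant degree functions, or individual eigenvectors at the edges of the range of $d$.
For $m=1$ we obtain the limit and the localization, but not the exclusion of Dirac functions.
The graphs in the second part of Theorem~\ref{thm:Graphs} are weighted, and we do not know whether the logarithm is needed for unweighted graphs.
\end{remark}

\section{Proofs}\label{sec:Proofs}

We first study the level sets of $d$, then the degrees near $nE$, and then the limit operator.
This leads to Theorem~\ref{thm:Limit} in Section~\ref{subsec:ProofLimit}.
Assumptions S.1, M.1, M.2, D.1 and W.1 are in force up to the end of that section, and constants $C$ there may depend on $\mu$, $\Phi$ and $E$, but not on $n$ or $r$.
Sections~\ref{subsec:Normal} and~\ref{subsec:ProofGraphs} treat arbitrary graphs and can be read independently.

\subsection{Background Results}

The empirical degree function has the form $\phi_h$ with $h$ close to $\bar h$.
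We therefore need estimates that are uniform in $h$.

\begin{lemma}\label{lem:Level}
Perturbed level sets.
Let $E$ be regular.
There are $r_0,C>0$ such that the following hold for real $h$ with $\|h-\bar h\|\le r_0$.
\begin{enumerate}
\item $\mu(\phi_h\in A)\le C|A|$ for Borel sets $A\subset[E-r_0,E+r_0]$.
In particular, for $r\ge1$,
\begin{equation}\label{eq:Lorentz}
n\int\frac{\mathrm{d}\mu}{n^2(\phi_h-E)^2+r^2}\le\frac Cr+\frac Cn.
\end{equation}
\item As $n\to\infty$ and $h\to\bar h$, the image of $n\mu$ under $x\mapsto(n(\phi_h(x)-E),x)$ converges vaguely to $\mathrm{d}\tau\otimes\nu_E$.
\item The function $M(h,z)=\int\Psi/(\phi_h-z)\dd\mu$, defined for $\operatorname{Im}z>0$, extends to $\operatorname{Im}z\ge0$, $|\operatorname{Re}z-E|\le r_0/2$ as a bounded and continuous function of $(h,z)$ in trace norm.
Moreover $M(\bar h,E)=M_E+\ii\pi\Gamma_E$.
\end{enumerate}
\end{lemma}

\begin{proof}
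Cover the compact set $\Omega\cap\{d=E\}$ by finitely many coordinate boxes in which $d$ is the first coordinate.
Take a subordinate smooth partition of unity on a neighbourhood of this set.
If $r_0$ is small, the neighbourhood contains $\Omega\cap\{|\phi_h-E|\le r_0\}$, and $\partial_1\phi_h\ge1/2$ in every box.
We may then use $\phi_h$ as the first coordinate.
By the implicit function theorem, the inverse change of variables and its Jacobian are bounded and Lipschitz, jointly in the coordinates and in $h$.

Let $F$ be a locally Lipschitz function on $\cX$ with values in a Banach space.
Changing variables, the image of $F\mu$ under $\phi_h$ has a density $g_F(h,s)$ on $[E-r_0,E+r_0]$.
This density is bounded and Lipschitz in $(h,s)$, and $g_F(\bar h,s)=\int F\dd\nu_s$.

Taking $F=1$ gives the first statement; the region $|\phi_h-E|>r_0$ contributes $C/n$ to \eqref{eq:Lorentz}.
For continuous compactly supported $f$ and large $n$,
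\[
n\int f(n(\phi_h-E))F\dd\mu=\int f(\tau)\,g_F(h,E+\tau/n)\dd\tau,
\]
which gives the second.
For the third we take $F=\Psi$.
The region $|\phi_h-E|>r_0$ contributes a bounded continuous function, and the rest equals
\[
\int_{E-r_0}^{E+r_0}\frac{g_\Psi(h,s)-g_\Psi(h,\operatorname{Re}z)}{s-z}\dd s+g_\Psi(h,\operatorname{Re}z)\int_{E-r_0}^{E+r_0}\frac{\mathrm{d}s}{s-z}.
\]
The first integrand is uniformly bounded.
The last integral is an explicit logarithm, which tends to $\ii\pi$ as $z\to E$.
\end{proof}

\begin{lemma}\label{lem:Admissible}
Admissible values.
The set of admissible values is open, and contains $d(x)$ for $\mu$-almost every $x$.
\end{lemma}

\begin{proof}
The critical values of $d$ on $\Omega$ form a compact set, which is Lebesgue null by Sard's theorem.
On its complement, $\nu_E(\Omega)$ and $M_E+\ii\pi\Gamma_E$ are continuous in $E$ by Lemma~\ref{lem:Level} and its proof.
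This proves openness.

By M.2 the law of $d(x_1)$ is absolutely continuous, with density $\nu_E(\Omega)$ at regular $E$.
It remains to check invertibility for almost every regular $E$.
The Fredholm determinant $\det(1-M(\bar h,z))$ is holomorphic in the upper half plane and tends to $1$ as $z\to\ii\infty$.
It is also continuous up to every interval of regular values.
By Privalov's uniqueness theorem \cite{Koosis}, such a function cannot vanish on a subset of positive measure of one of these intervals.
\end{proof}

\subsection{Convergence of the Degrees}

Fix an admissible $E$ and put
\[
\tau_i^n=d_i-nE,\qquad \Pi_n=\sum_{i=1}^n\delta_{(\tau_i^n,x_i)},\qquad h_I=\frac1n\sum_{j\notin I}\Phi(x_j).
\]
The vector $h_I$ is independent of $(x_i)_{i\in I}$, and
\begin{equation}\label{eq:LeaveOut}
\tau_i^n=n\big(\phi_{h_I}(x_i)-E\big)+\sum_{j\in I}w(x_i,x_j).
\end{equation}
Since $\|\Phi\|\le1$, for fixed $I$ we have $\bbE\|h_I-\bar h\|\le C/\sqrt n$.
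By the bounded differences inequality, the event $\|h_I-\bar h\|>r_0$ has exponentially small probability.
All the quantities estimated below are bounded by a power of $n$, so this event is negligible and we apply Lemma~\ref{lem:Level} to $h_I$ without further comment.

\begin{lemma}\label{lem:Poisson}
Poisson limit.
We have $\Pi_n\Rightarrow\Pi$ and, for $r\geq1$,
\begin{equation}\label{eq:Tail}
\limsup_{n\to\infty}\bbE\sum_{i=1}^n\frac1{(\tau_i^n)^2+r^2}\le\frac Cr.
\end{equation}
For every compact set $J$ of regular values there is $C_J$ such that, for all $r\ge1$,
\begin{equation}\label{eq:Second}
\limsup_{n\to\infty}\ \sup_{E'\in J}\ \bbE\big[\#\{i:|d_i-nE'|\le r\}^2\big]\le C_Jr^2.
\end{equation}
\end{lemma}

\begin{proof}
Let $f_1,\dots,f_p$ be continuous with compact support, let $I=\{1,\dots,p\}$, and condition on $h_I$.
By \eqref{eq:LeaveOut}, the conditional expectation of $n^p\prod_{l\le p}f_l(\tau_l^n,x_l)$ is the integral of the continuous compactly supported function
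\[
(s_l,x_l)_{l\le p}\mapsto\prod_{l\le p}f_l\Big(s_l+\sum_{j\le p}w(x_l,x_j),\,x_l\Big)
\]
against the $p$-fold product of the measure in the second part of Lemma~\ref{lem:Level}, with $h=h_I$.
It is bounded, and it converges in probability to the integral against $(\mathrm{d}\tau\otimes\nu_E)^{\otimes p}$.
The shifts disappear in this limit, since Lebesgue measure is translation invariant.
Hence
\[
\bbE\sum_{i_1,\dots,i_p\text{ distinct}}\ \prod_{l\le p}f_l(\tau^n_{i_l},x_{i_l})\to\prod_{l\le p}\int f_l\dd\tau\dd\nu_E.
\]
It follows that all moments of $\int f\dd\Pi_n$ converge to those of $\int f\dd\Pi$.
The latter variable has exponential moments, so $\Pi_n\Rightarrow\Pi$.

The bound \eqref{eq:Tail} follows from \eqref{eq:Lorentz} and \eqref{eq:LeaveOut} with $I=\{i\}$.
For \eqref{eq:Second}, cover $J$ by finitely many intervals of the type $[E-r_0/2,E+r_0/2]$ from Lemma~\ref{lem:Level}, and take $I=\{1,2\}$.
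For $l\in I$, the event $|d_l-nE'|\le r$ implies $|\phi_{h_I}(x_l)-E'|\le(r+2)/n$.
Given $h_I$, these last two events are independent and have probability at most $C_Jr/n$.
\end{proof}

The vertices whose degrees are far from $nE$ enter the resolvent through the sum
\[
Z_n(z)=\sum_{i=1}^n\frac{\Psi(x_i)}{\tau_i^n-z}.
\]
It is not bounded in absolute value as $n\to\infty$, and its terms are dependent.
The next lemma provides the required cancellation.

\begin{lemma}\label{lem:Far}
Contribution of distant degrees.
For $r\ge1$,
\[
\limsup_{n\to\infty}\bbE\big\|Z_n(\ii r)-M_E-\ii\pi\Gamma_E\big\|_\HS\le\frac C{\sqrt r}.
\]
\end{lemma}

\begin{proof}
Let $f(t)=1/(t-\ii r)$, so that
\begin{equation}\label{eq:fLip}
|f(t+u)-f(t)|\le2|f(t)|^2\qquad\text{for }|u|\le1.
\end{equation}
Put $s_i=n(\phi_{h_{\{i\}}}(x_i)-E)=\tau^n_i-w(x_i,x_i)$.
By \eqref{eq:fLip} and \eqref{eq:Lorentz}, replacing $\tau_i^n$ by $s_i$ in $Z_n(\ii r)$ produces an error of expected norm at most $C/r+o(1)$.

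Write $\bbE_i$ for integration over $x_i$ alone.
The third part of Lemma~\ref{lem:Level} gives
\[
\sum_{i=1}^n\bbE_i[\Psi(x_i)f(s_i)]=\frac1n\sum_{i=1}^nM\big(h_{\{i\}},E+\ii r/n\big)\to M_E+\ii\pi\Gamma_E
\]
in mean.
It remains to estimate the sum of the terms $\zeta_i=(1-\bbE_i)[\Psi(x_i)f(s_i)]$.
By exchangeability, with the Hilbert--Schmidt inner product,
\[
\bbE\Big\|\sum_i\zeta_i\Big\|_\HS^2=n\,\bbE\|\zeta_1\|_\HS^2+n(n-1)\,\bbE\langle\zeta_1,\zeta_2\rangle.
\]
The first term is at most $C/r+o(1)$, by \eqref{eq:Lorentz}.

For the second term and $i\in\{1,2\}$, define $\zeta_i'$ like $\zeta_i$, with $s_i$ replaced by
\[
s_i'=n\big(\phi_{h_{\{1,2\}}}(x_i)-E\big)=s_i-w(x_1,x_2).
\]
Then $\zeta_1'$ does not depend on $x_2$, $\zeta_2'$ does not depend on $x_1$, and $\bbE_i\zeta_i=\bbE_i\zeta_i'=0$.
Therefore
\[
\bbE\langle\zeta_1,\zeta_2\rangle=\bbE\langle\zeta_1-\zeta_1',\zeta_2-\zeta_2'\rangle.
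\]
By \eqref{eq:fLip} we have $\|\zeta_i-\zeta_i'\|_\HS\le2|f(s_i')|^2+2\bbE_i|f(s_i')|^2$, and these two upper bounds are independent given $h_{\{1,2\}}$.
Using \eqref{eq:Lorentz} once more, $n^2|\bbE\langle\zeta_1,\zeta_2\rangle|\le C/r^2+o(1)$.
\end{proof}

The corresponding object for the Poisson process is
\[
Z(\ii r)=M_E+\lim_{t\to\infty}\sum_{|\tau_\alpha|\le t}\frac{\Psi(y_\alpha)}{\tau_\alpha-\ii r}.
\]
After subtracting its mean, the sum is a martingale in $t$ with values in the Hilbert--Schmidt class, of variance at most $\nu_E(\Omega)\pi/r$.
Its mean tends to $\ii\pi\Gamma_E$.
Thus the limit exists almost surely, and
\begin{equation}\label{eq:FarLimit}
\bbE\|Z(\ii r)-M_E-\ii\pi\Gamma_E\|_\HS^2\le C/r.
\end{equation}
We abbreviate $Z=Z(\ii)$ and $Z_n=Z_n(\ii)$, and introduce the finite measures $\tilde\Pi_n=(1+\tau^2)^{-1}\Pi_n$ and $\tilde\Pi=(1+\tau^2)^{-1}\Pi$.

\begin{proposition}\label{prop:Joint}
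Joint convergence.
We have $(\tilde\Pi_n,Z_n)\Rightarrow(\tilde\Pi,Z)$, for the weak topology on finite measures and the Hilbert--Schmidt norm.
\end{proposition}

\begin{proof}
By \eqref{eq:Tail}, the expected mass of $\tilde\Pi_n$ on $\{|\tau|>r\}$ is at most $C/r+o(1)$.
Lemma~\ref{lem:Poisson} and Proposition~\ref{prop:Approx}, applied with a continuous cutoff in $\tau$, give $\tilde\Pi_n\Rightarrow\tilde\Pi$.
Next,
\[
Z_n-Z_n(\ii r)=\int(1+\tau^2)\Big(\frac1{\tau-\ii}-\frac1{\tau-\ii r}\Big)\Psi(x)\dd\tilde\Pi_n(\tau,x),
\]
and the same identity holds for $Z-Z(\ii r)$ and $\tilde\Pi$.
For fixed $r$ the integrand is bounded and continuous, so the integral is a continuous function of the measure.
We conclude by Proposition~\ref{prop:Approx} with
\[
X_{n,r}=\big(\tilde\Pi_n,\ Z_n-Z_n(\ii r)+M_E+\ii\pi\Gamma_E\big).
\]
Its two remaining hypotheses follow from Lemma~\ref{lem:Far} and \eqref{eq:FarLimit}.
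\end{proof}

\subsection{The Limit Operator}

Let $\Sigma$ be the support of $\nu_E$.
Almost surely, all the $y_\alpha$ lie in $\Sigma$ and, by the law of large numbers and separability,
\begin{equation}\label{eq:LLN}
\frac1{2r}\sum_{|\tau_\alpha|\le r}g(y_\alpha)\to\int g\dd\nu_E\qquad\text{for all continuous }g:\Omega\to\bbR.
\end{equation}
Applying this to $|\phi_h|^2$, we see that, simultaneously for all $h$,
\begin{equation}\label{eq:Vanish}
(\phi_h(y_\alpha))_{\alpha\in\bbZ}\in\ell^2(\bbZ)\quad\Longrightarrow\quad\phi_h=0\text{ on }\Sigma.
\end{equation}
We define three Hilbert--Schmidt operators by
\[
(G^0u)_\alpha=\frac{u_\alpha}{\tau_\alpha-\ii},\qquad Bu=\sum_\alpha\frac{u_\alpha\Phi(y_\alpha)}{\tau_\alpha-\ii},\qquad (B^\top h)_\alpha=\frac{\phi_h(y_\alpha)}{\tau_\alpha-\ii}.
\]

\begin{lemma}\label{lem:Resolvent}
Resolvent formula.
Almost surely, $1-Z$ is invertible and the operator
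\[
G=G^0+B^\top(1-Z)^{-1}B
\]
is injective.
For $v,f\in\ell^2(\bbZ)$, the relation $\cL_Ev=f$ holds if and only if $v=G(f-\ii v)$.
\end{lemma}

\begin{proof}
Suppose that $Zh=h$.
Taking the imaginary part of the Hermitian inner product with $h$ gives $\sum_\alpha|\phi_h(y_\alpha)|^2/(1+\tau_\alpha^2)=0$.
By \eqref{eq:Vanish}, $\phi_h$ vanishes on $\Sigma$.
Then $Zh=M_Eh$ and $\Gamma_Eh=0$, so $h=0$ because $E$ is admissible.
As $Z$ is compact, $1-Z$ is invertible.

If $Gu=0$, then $u_\alpha=-\phi_h(y_\alpha)$ with $h=(1-Z)^{-1}Bu$.
Hence $u=0$ by \eqref{eq:Vanish}.

Finally, put $u=f-\ii v$.
The first equation in \eqref{eq:Def} says that $v=G^0u+B^\top h$.
When it holds, the limit in \eqref{eq:Def} exists and equals $Bu+(Z-M_E)h$.
The second equation then says that $(1-Z)h=Bu$.
Together, the two are equivalent to $h=(1-Z)^{-1}Bu$ and $v=Gu$.
\end{proof}

\begin{lemma}\label{lem:NotDirac}
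Tails of the limiting eigenvectors.
Assume $m\ge2$ and W.2.
Almost surely, whenever $\cL_Ev=tv$ with $t\in\bbR$, $v\ne0$ and $h$ as in \eqref{eq:Def}, we have
\[
\lim_{r\to\infty}r\sum_{|\tau_\alpha|>r}|v_\alpha|^2=2\int|\phi_h|^2\dd\nu_E>0.
\]
\end{lemma}

\begin{proof}
We have $(\tau_\alpha-t)v_\alpha=\phi_h(y_\alpha)$, so the value of the limit follows from \eqref{eq:LLN} by summation by parts.

Suppose that the limit is zero.
Then $\phi_h=0$ on $\Sigma$, and $v$ is supported at the single index $\alpha$ with $\tau_\alpha=t$.
The second equation in \eqref{eq:Def} becomes $(1-M_E)h=v_\alpha\Phi(y_\alpha)$.
Hence $y_\alpha$ belongs to the deterministic set
\[
Y=\{y\in\Sigma:\ (1-M_E)h_y=\Phi(y)\text{ for some }h_y\text{ orthogonal to }\Phi(\Sigma)\}.
\]
By W.2 the vectors $h_y$, $y\in Y$, are linearly independent.
Every $g$ in their span is orthogonal to $(1-M_E)g$, so the quadratic form of $M_E$ equals $\|g\|^2$ on this span.
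Since $M_E$ is compact, the span is finite dimensional and $Y$ is finite.
For $m\ge2$ the measure $\nu_E$ has no atoms, so almost surely no $y_\alpha$ lies in $Y$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:Limit} and Corollary~\ref{cor:Dirac}}\label{subsec:ProofLimit}

\begin{proof}[Proof of Theorem~\ref{thm:Limit}]
The claim on admissibility is Lemma~\ref{lem:Admissible}.
By Skorokhod's theorem, we may assume that the convergence in Proposition~\ref{prop:Joint} holds almost surely.
Note that $\Pi_n$ determines $L_n$ up to the labelling of the vertices.
Since the $\tau_\alpha$ are distinct and nonzero, after our relabelling the $\alpha$-th point of $\Pi_n$ converges to $(\tau_\alpha,y_\alpha)$ for every $\alpha$.

Define $G_n^0$, $B_n$ and $B_n^\top$ from $\Pi_n$ as $G^0$, $B$ and $B^\top$ were defined from $\Pi$.
Their columns (rows, in the case of $B_n^\top$) converge.
So do their squared Hilbert--Schmidt norms, which are the integrals of $1$ or of $w(x,x)$ against $\tilde\Pi_n$.
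Hence all three converge in Hilbert--Schmidt norm.
Since $Z_n\to Z$, the operator $1-Z_n$ is invertible for large $n$.
By W.1 the matrix $W$ is the Gram matrix of the vectors $\Phi(x_i)$, and the Woodbury identity gives
\[
G_n:=(L_n-nE-\ii)^{-1}=G_n^0+B_n^\top(1-Z_n)^{-1}B_n.
\]
Therefore $\|G_n-G\|_\HS\to0$.

The identities $G_n-G_n^*=2\ii G_nG_n^*=2\ii G_n^*G_n$ pass to the limit.
Thus $G$ is compact and normal, and its nonzero eigenvalues have the form $1/(t-\ii)$ with $t\in\bbR$.
By Lemma~\ref{lem:Resolvent}, $G$ is injective and $\cL_E=G^{-1}+\ii$.
This proves the first part.

Norm convergence of $G_n$ implies norm convergence of the spectral projections onto any bounded interval whose endpoints are not eigenvalues of $\cL_E$.
Their ranks therefore converge, which gives the convergence of the eigenvalues.
Now let $u_n$ be a unit eigenvector with eigenvalue $nE+t_n$, where $t_n$ is bounded.
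Then $u_n=(t_n-\ii)Gu_n+o(1)$.
As $G$ is compact, along a subsequence $t_n\to t$ and $u_n\to u$ with $u=(t-\ii)Gu$.
This proves the second part, and the third is Lemma~\ref{lem:NotDirac}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Dirac}]
Let $\mathcal B$ be the set of indices counted in the first or in the second part, and put
\[
p(E)=\limsup_{n\to\infty}\bbP\big(|\lambda_k-nE|\le1\text{ for some }k\in\mathcal B\big).
\]
For admissible $E$, the set $\mathcal V$ of unit eigenvectors of $\cL_E$ with eigenvalue in $[-1,1]$ is compact.
In the first part, Theorem~\ref{thm:Limit} gives $p(E)\le\bbP(\sup_{\mathcal V}\sigma_R\ge\delta)$, which tends to $0$ as $R\to\infty$.
In the second it gives $p(E)\le\bbP(\inf_{\mathcal V}\sigma_R\le\delta)$.
This tends to $0$ as $\delta\to0$, because every element of $\mathcal V$ has infinite support.

We now integrate over $E$.
Fix $r\ge1$ and a compact set $J$ of admissible values.
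Since $W$ is positive semidefinite, $d_{(k)}\geq\lambda_k$ and $\sum_k(d_{(k)}-\lambda_k)=\tr\,W\le n$.
Call $k$ \emph{typical} if $d_{(k)}-\lambda_k\le r$ and $[d_{(k)}-r-1,d_{(k)}+1]\subset nJ$.
As $d_1/n\to d(x_1)$ in probability, the expected proportion of atypical indices is at most $1/r+\mu(d\notin\operatorname{int}J)+o(1)$.

For typical $k$, the values $E$ with $|\lambda_k-nE|\le1$ form an interval of length $2/n$ contained in $J$, and they all satisfy $|d_{(k)}-nE|\le r+1$.
Consequently,
\[
\frac2n\#\{k\in\mathcal B\text{ typical}\}\le\int_J\mathbf 1\{|\lambda_k-nE|\le1\text{ for some }k\in\mathcal B\}\ \#\{i:|d_i-nE|\le r+1\}\dd E.
\]
The Cauchy--Schwarz inequality, \eqref{eq:Second} and Fatou's lemma yield
\[
\limsup_{n\to\infty}\frac1n\bbE|\mathcal B|\le\frac1r+\mu(d\notin\operatorname{int}J)+C_Jr\int_J\sqrt{p(E)}\dd E.
\]
Let $R\to\infty$, respectively $\delta\to0$, so that the integral vanishes by dominated convergence.
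Then let $r\to\infty$ and let $J$ exhaust the admissible values, using Lemma~\ref{lem:Admissible}.
\end{proof}

\subsection{A Normal Form}\label{subsec:Normal}

From here on, $C$ denotes a universal constant unless we say otherwise.

\begin{lemma}\label{lem:Groups}
Comparison of unitary groups.
Let $T$ be self-adjoint, let $F$ be bounded and self-adjoint, and put $T'=T+F$.
Then
\begin{equation}\label{eq:Duhamel}
\|e^{\ii tT'}-e^{\ii tT}\|_\HS^2\le\min\big\{t^2\|F\|_\HS^2,\ 2|t|\,\|F\|_\tr\big\}.
\end{equation}
If $(v_k)$ are orthonormal eigenvectors of $T'$ with eigenvalues $(t_k)$, then for all $\eta>0$,
\begin{equation}\label{eq:Window}
\sum_k\big\|\mathbf 1_{(\eta,\infty)}(|T-t_k|)\,v_k\big\|^2\le\sup_{0\le t\le2/\eta}\|e^{\ii tT'}-e^{\ii tT}\|_\HS^2.
\end{equation}
\end{lemma}

\begin{proof}
By Duhamel's formula, $A=e^{\ii tT'}-e^{\ii tT}$ satisfies $\|A\|_\HS\le|t|\|F\|_\HS$ and $\|A\|_\tr\le|t|\|F\|_\tr$.
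Its operator norm is at most $2$, so $\|A\|_\HS^2\le2\|A\|_\tr$.

Next, $\|Av_k\|^2$ is the integral of $2-2\cos(t(s-t_k))$ against the spectral measure of $T$ in the vector $v_k$.
The average of this function over $t\in[0,2/\eta]$ is $2-2\sin(y)/y$ with $y=2(s-t_k)/\eta$.
It is at least $1$ when $|s-t_k|>\eta$.
We sum over $k$ to obtain \eqref{eq:Window}.
\end{proof}

In the next proposition, $D=\mathrm{diag}(d_i)$ is any real diagonal matrix and $W=(w_{ij})$ is any real symmetric matrix; they need not be related.
For $\eta>0$ set
\[
Q_\eta=\frac1n\sum_{i,j=1}^n\frac{w_{ij}^2}{\eta+|d_i-d_j|}.
\]

\begin{proposition}\label{prop:Normal}
Normal form with a trace class remainder.
There are an orthogonal matrix $V$ and symmetric matrices $W_0$ and $F$ such that $V(D-W)V^\top=D-W_0+F$ and
\begin{equation}\label{eq:Normal}
\|V-1\|_\HS^2\le\frac{8nQ_\eta}{\eta},\qquad\|W_0\|_\HS^2\le2\eta nQ_\eta,\qquad\|F\|_\tr\le24nQ_\eta.
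\end{equation}
Consequently, the eigenpairs $(\lambda_k,v_k)$ of $D-W$ satisfy
\begin{equation}\label{eq:Golden}
\frac1n\sum_{k}\sum_{i:\,|d_i-\lambda_k|>\eta}|v_k(i)|^2\le\frac{CQ_\eta}\eta,\qquad\frac1n\sum_k|\lambda_k-d_{(k)}|\le25Q_\eta+\eta.
\end{equation}
\end{proposition}

\begin{proof}
Write $W=W_0+\dots+W_P$.
Here $W_0$ contains the entries with $|d_i-d_j|\le\eta$, and $W_l$, for $l\geq1$, contains those with $2^{l-1}\eta<|d_i-d_j|\le2^l\eta$.
With $a_l=\|W_l\|_\HS$ we have
\begin{equation}\label{eq:Dyadic}
\sum_{l\geq0}\frac{a_l^2}{2^l\eta}\le2nQ_\eta,
\end{equation}
which already gives the bound on $W_0$.
Put $W_{<l}=W_0+\dots+W_{l-1}$, $H_l=D-W_{<l}-W_l$ and $b_l^2=a_0^2+\dots+a_l^2$.

For $l\ge1$ let $S_l$ have entries $(W_l)_{ij}/(d_j-d_i)$ on the support of $W_l$, and zero elsewhere.
It is skew-symmetric, $[S_l,D]=W_l$, and $\|S_l\|_\HS\le2a_l/(2^l\eta)$.
Write $A(u)=e^{uS_l}Ae^{-uS_l}$ for any matrix $A$.
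Then $D(1)=D+\int_0^1W_l(u)\dd u$, and therefore
\[
F_l:=H_l(1)-H_{l-1}=\int_0^1\big(W_l(u)-W_l(1)\big)\dd u+W_{<l}-W_{<l}(1).
\]
Since $\|A'(u)\|_\tr=\|[S_l,A]\|_\tr\le2\|S_l\|_\HS\|A\|_\HS$, we obtain
\[
\|F_l\|_\tr\le\|S_l\|_\HS\big(a_l+2\|W_{<l}\|_\HS\big)\le\frac{6b_l^2}{2^l\eta}.
\]

Let $V=e^{S_1}\cdots e^{S_P}$.
We conjugate $H_P=D-W$ by $e^{S_P}$, then by $e^{S_{P-1}}$, and so on.
This gives $VH_PV^\top=H_0+F$, where $F$ is a sum of orthogonal conjugates of the $F_l$.
By \eqref{eq:Dyadic},
\[
\|F\|_\tr\le6\sum_{l\ge1}\frac{b_l^2}{2^l\eta}\le12\sum_{l\ge0}\frac{a_l^2}{2^l\eta}\le24nQ_\eta.
\]
By \eqref{eq:Dyadic} and the Cauchy--Schwarz inequality,
\[
\|V-1\|_\HS\le\sum_{l\geq1}\|S_l\|_\HS\le2\,(2nQ_\eta)^{1/2}\Big(\sum_{l\ge1}\frac1{2^l\eta}\Big)^{1/2}.
\]
This proves \eqref{eq:Normal}.

For $0\le t\le2/\eta$, we apply \eqref{eq:Duhamel} once to $F$ and once to $W_0$ and find
\[
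\|e^{\ii t(D-W)}-e^{\ii tD}\|_\HS\le2\|V-1\|_\HS+\sqrt{2t\|F\|_\tr}+t\|W_0\|_\HS\le C\sqrt{nQ_\eta/\eta}.
\]
The first bound in \eqref{eq:Golden} now follows from \eqref{eq:Window}.
The second follows from Lidskii's inequality and $\|W_0\|_\tr\le\sqrt n\,\|W_0\|_\HS\le n(Q_\eta+\eta)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:Graphs} and Corollary~\ref{cor:Rough}}\label{subsec:ProofGraphs}

\begin{proof}[Proof of Theorem~\ref{thm:Graphs}]
\textbf{Upper bound.}
Let $\eta\geq1$.
Call a vertex $i$ \emph{crowded} if more than $R$ vertices $j$ satisfy $|d_j-d_i|\le2\eta$.
There are at most $nN(2\eta)/R$ crowded vertices, and each carries total mass $\sum_k|v_k(i)|^2=1$.
For each $k$, at most $R$ uncrowded vertices have their degree in $[\lambda_k-\eta,\lambda_k+\eta]$.
Hence \eqref{eq:Golden} gives
\begin{equation}\label{eq:Master}
\frac1n\sum_k\sigma_R(v_k)^2\le\frac{CQ_1}{\eta}+\frac{N(2\eta)}R,\qquad Q_1\le2\sum_{l=0}^{\lceil\log_2n\rceil}2^{-l}N(2^l).
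\end{equation}
The bound on $Q_1$ uses $w_{ij}\in[0,1]$ and $d_i\in[0,n]$.
By hypothesis, $Q_1\le Cq\log n$.
We take $\eta=\sqrt{R\log n}$ in \eqref{eq:Master} for the eigenvectors.
For the eigenvalues we take $\eta=1$ in \eqref{eq:Golden}, noting that $q\ge N(1)\ge1$.

\medskip\noindent\textbf{Lower bound.}
We first construct an operator on $\ell^2(\bbZ;\bbR^4)$ with bounded off-diagonal entries and flat eigenvectors, and then turn a finite piece of it into a graph Laplacian.

\emph{Step 1: a path from $1$ to $-1$.}
Let $\mathsf A,\mathsf B$ be real skew-symmetric $4\times4$ matrices with $\mathsf A^2=\mathsf B^2=-1$ and $\mathsf{AB}=-\mathsf{BA}$, for example left multiplication by two of the quaternion units.
Let $\chi$ be smooth and supported in $(0,1/4)$, with $\int\chi=\pi/2$.
Put
\[
g(t)=\chi(t)\mathsf A+\chi(t-\tfrac14)\mathsf B-\chi(t-\tfrac12)\mathsf A-\chi(t-\tfrac34)\mathsf B.
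\]
The solution of $\gamma'=\gamma g$, $\gamma(0)=1$, takes values in $SO(4)$ and satisfies $\gamma(1)=\mathsf{ABAB}=-1$.
Since $g$ is smooth and $\int g=0$, its Fourier transform obeys $\|\hat g(\xi)\|\le C\min\{|\xi|,|\xi|^{-2}\}$.

\emph{Step 2: the operator.}
Let $p$ be the largest power of two with $p2^p\le\sqrt n$, so that $p\ge(\log n)/C$.
Let $\epsilon_1,\dots,\epsilon_p$ be Rudin--Shapiro signs, and put $\theta_l=\pi(l-1)/p$ and $\omega_l=2^{-l}/p$.
We define $U:[0,\pi]\to SO(4)$ by $U=\epsilon_l$ on $[\theta_l,\theta_{l+1}]$, with one modification: if $l\geq2$ and $\epsilon_l\ne\epsilon_{l-1}$, then
\[
U(\theta)=\epsilon_{l-1}\,\gamma\big((\theta-\theta_l)/\omega_l\big)\qquad\text{on }[\theta_l,\theta_l+\omega_l].
\]
We extend $U$ to a smooth, even, $2\pi$-periodic function.
On $[0,\pi]$ it differs from the step function with values $\epsilon_l$ on a set of measure at most $1/p$.
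By the choice of signs, its Fourier coefficients therefore satisfy $\|\hat U(a)\|\le C/\sqrt p$ for all $a\in\bbZ$.
They are real, because $U$ is real and even.

Convolution with $\hat U$ is an orthogonal operator $\mathcal U$ on $\ell^2(\bbZ;\bbR^4)$.
Let $X$ be multiplication by the coordinate $a\in\bbZ$, which is $-\ii\partial_\theta$ on the Fourier side.
Then
\[
T:=\mathcal U^\top X\,\mathcal U=X+K,
\]
where $K$ is the real symmetric convolution operator with symbol $-\ii U^\top U'$.
Each integer is an eigenvalue of $T$ of multiplicity four, and $T$ has an orthonormal eigenbasis whose entries are all bounded by $C/\sqrt p$.

On $[0,\pi]$, the function $U^\top U'$ equals $\omega_l^{-1}g((\theta-\theta_l)/\omega_l)$ on the modified intervals and vanishes elsewhere.
Since the widths $\omega_l$ form a geometric sequence, the $4\times4$ blocks of $K$ at distance $|a|$ from the diagonal have norm at most
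\begin{equation}\label{eq:Blocks}
C\sum_{l=1}^p\min\{\omega_l|a|,(\omega_l|a|)^{-2}\}\le C\min\{1,(\omega_p|a|)^{-2}\}.
\end{equation}

\emph{Step 3: the graph.}
The vertex set is $\{1,\dots,n/4\}\times\{1,2,3,4\}$.
Let $P$ be the coordinate projection onto it, and write $a_i$ for the first coordinate of the vertex $i$.
With sums taken over vertices, define
\[
f_i=\frac1n\Big(a_i+\sum_jK_{ij}\Big),\qquad w_{ij}=\frac12+\kappa\,(f_i+f_j-K_{ij}).
\]
By \eqref{eq:Blocks}, $|f_i|$ and $|K_{ij}|$ are at most $C$, so $w_{ij}\in[0,1]$ for a small universal $\kappa>0$.
The degrees are $d_i=\kappa a_i+c_n$, with $c_n$ independent of $i$.
Hence $N(r)\le4(2r/\kappa+1)$, which determines $q_0$.
The Laplacian is
\[
c_n+\kappa\,(PTP-F),\qquad F=\tfrac1{2\kappa}\mathbf 1\mathbf 1^\top+f\mathbf 1^\top+\mathbf 1f^\top,\qquad\|F\|_\tr\le Cn.
\]
Its eigenvectors $v_k$, extended by zero, are thus eigenvectors of $T'=PTP-F+P^\perp TP^\perp$.
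By \eqref{eq:Blocks},
\[
\|PKP^\perp\|_\HS^2\le C\sum_{a\geq1}a\min\{1,(\omega_pa)^{-4}\}\le C\omega_p^{-2}\le Cn.
\]
As $PKP^\perp$ has rank at most $n$, we conclude that $\|T-T'\|_\tr\le Cn$.

\emph{Step 4: the eigenvectors.}
Let $\eta\ge1$.
By Lemma~\ref{lem:Groups} we can write $v_k=v_k'+v_k''$, where $\sum_k\|v_k''\|^2\le Cn/\eta$ and $v_k'$ is the spectral projection of $v_k$, with respect to $T$, onto an interval of length $2\eta$.
The vector $v_k'$ has norm at most one and is a combination of at most $4(2\eta+1)$ of the basis vectors from Step 2.
Its entries are therefore bounded by $C\sqrt{\eta/p}$.
It follows that
\[
\frac1n\sum_k\big(1-\sigma_R(v_k)^2\big)=\frac1n\sum_k\max_{|S|\le R}\sum_{i\in S}|v_k(i)|^2\le\frac{CR\eta}p+\frac C\eta.
\]
For $R\le p$ we choose $\eta=\sqrt{p/R}$.
For $R>p$ the claimed bound is trivial once $C$ is large enough.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Rough}]
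Here $C$ may depend on the law of $d(x_1)$.
Let $r\ge1$ and $p=n-2$, and condition on $x_1$ and $x_2$.
The variables $Y_j=w(x_1,x_j)-w(x_2,x_j)$, $j\ge3$, are iid and bounded by $1$.
Their mean is $\delta=d(x_1)-d(x_2)$; let $\varsigma^2$ be their variance.
The event $|d_1-d_2|\le r$ implies $|\sum_jY_j|\le2r$.

Suppose that $p|\delta|\ge4r$.
If $\varsigma=0$, the last event is impossible.
Otherwise it places the standardized sum in an interval of length $4r/(\varsigma\sqrt p)$ on which $|y|\ge y_0:=\sqrt p\,|\delta|/(2\varsigma)$.
On this interval the normal density and $(1+|y|^3)^{-1}$ are both at most $C/y_0$.
Since $\bbE|Y_j-\delta|^3\le2\varsigma^2$, Nagaev's inequality bounds the probability by $Cr/(\varsigma\sqrt p\,y_0)\leq Cr/(p|\delta|)$.

The density of $\delta$ is bounded, being the convolution of two square integrable functions.
Therefore
\[
\bbE N(r)\le1+Cn\,\bbE\min\Big\{1,\frac r{n|\delta|}\Big\}\le Cr\log n.
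\]
We take expectations in \eqref{eq:Master} with $\eta=\sqrt{R\log n}$.
\end{proof}

\end{document}
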